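\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{On Number Rigidity and Gibbs Measures at the Hard Edge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The hard edge limit of the $\beta$-Laguerre ensemble is shown to be number rigid for all $\beta>0$ and $a>-1$, with or without spikes. An explicit formula expresses the number of particles in a bounded set through the particles outside it. The conditional measures of the unspiked process are $\beta$-ensembles with an explicit weight, so that only the number of particles is rigid. Conversely, every infinite point process on the half-line that satisfies the corresponding canonical Gibbs equations is a random dilation of the hard edge process. In particular, all these Gibbs measures are number rigid, and the hard edge process has a trivial tail. The converse rests on a continued fraction with independent gamma coefficients.
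\end{abstract}

\maketitle

\section{Introduction}

\subsection{Configurations and number rigidity}

By a configuration we mean a collection $X$ of points of $\R_+=(0,\infty)$ that has finitely many elements in each bounded set. A point process is a probability measure on configurations, the $\sigma$-algebra being generated by the counting functions $\#(X\cap B)$.

\begin{definition}[Ghosh \cite{G}, Ghosh and Peres \cite{GP}]
A point process is \emph{number rigid} if, for each bounded Borel set $B$, the number $\#(X\cap B)$ coincides almost surely with a measurable function of $X\setminus B$.
\end{definition}

Let $\Omega$ be the set of infinite configurations $X=(x_1<x_2<\cdots)$ such that $\sum_i 1/x_i<\infty$. For a configuration with summable reciprocals put
\begin{equation}\label{eq:index}
L_X(T)=\sum_{x\in X}\log\Bigl(1+\frac Tx\Bigr),\qquad
\ind X=\lim_{T\to\infty}\frac{2\sqrt T-L_X(T)}{\log T},
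\end{equation}
whenever the limit exists. Deleting one particle increases $\ind X$ by one.

\subsection{Bessel point processes}

Throughout the paper $\beta>0$ and $a>-1$ are fixed, and
\[
\theta=\frac\beta2,\qquad \alpha=\theta(a+1)-1>-1,\qquad \kappa=\frac a2+\frac14-\frac1{2\beta}.
\]
We write $\Delta(x)=\prod_{i<j}|x_i-x_j|$. In the hard edge scaling, the $\beta$-Laguerre ensemble is the random configuration $X^{(n)}=(x_1<\dots<x_n)$ with density
\begin{equation}\label{eq:laguerre}
\const\cdot\Delta(x)^\beta\prod_{i=1}^n x_i^{\alpha}e^{-\theta x_i/n}.
\end{equation}
Ram\'irez and Rider \cite[Theorem 1]{RR1} proved that $X^{(n)}$ converges, in the sense of finite-dimensional distributions, to an infinite strictly increasing sequence of positive random variables, the spectrum of the stochastic Bessel operator. The law $\PP_{\beta,a}$ of this sequence is the \emph{Bessel process}. Up to a dilation and a change of parameter, it is the determinantal Bessel process for $\beta=2$, and the orthogonal or symplectic Pfaffian Bessel process for $\beta=1$ or $4$.

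To introduce spikes, let $W_n$ be a random matrix with spectrum $X^{(n)}$ of one of two kinds: the invariant real, complex or quaternion Wishart matrix if $\beta=1,2,4$, or the tridiagonal Laguerre matrix of Dumitriu and Edelman \cite{DE} for any $\beta$. Fix $r\ge1$, with $r=1$ in the tridiagonal case, and let
\[
\Sigma_n=\diag(\sigma_{1,n},\dots,\sigma_{r,n},1,\dots,1),\qquad n\sigma_{j,n}\to c_j\in(0,\infty).
\]
The limit of the ordered spectrum of $\Sigma_n^{1/2}W_n\Sigma_n^{1/2}$ is the \emph{$r$-spiked Bessel process} of \cite{RR2}. The value $c_j=\infty$, which is also allowed there, amounts to omitting the $j$-th spike.

\begin{theorem}\label{thm:rigid}
Let $\beta>0$ and $a>-1$.
\begin{enumerate}[label=(\roman*)]
\item The process $\PP_{\beta,a}$ is number rigid. More precisely, almost surely $X\in\Omega$ and, simultaneously for all bounded sets $B$,
\begin{equation}\label{eq:count}
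\#(X\cap B)=\lim_{T\to\infty}\frac1{\log T}\Bigl(2\sqrt T-\sum_{x\in X\setminus B}\log\Bigl(1+\frac Tx\Bigr)\Bigr)-\frac a2-\frac14+\frac1{2\beta}.
\end{equation}
\item Every $r$-spiked Bessel process is number rigid. It satisfies \eqref{eq:count} with $a$ replaced by $a-r$.
\end{enumerate}
\end{theorem}

\begin{remark*}
Rigidity of $\PP_{\beta,a}$ was established by Bufetov \cite{B1} for $\beta=2$ and by Bufetov, Nikitin and Qiu \cite{BNQ} for $\beta=1,4$, in both cases by estimates of the correlation kernels. For general $\beta$, rigidity is known in the bulk, by Chhaibi and Najnudel \cite{CN} and Dereudre, Hardy, Lebl\'e and Ma\"ida \cite{DHLM}, and at the soft edge, by Gaudreau Lamarre, Ghosal, Li and Liao \cite{GGLL}. The hard edge case, with or without spikes, is Problem 1.2 of \cite{GGLL}, which Theorem \ref{thm:rigid} answers. At the soft edge, parameters were recovered from the asymptotics of a single configuration in \cite{GL}.
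\end{remark*}

Theorem \ref{thm:rigid} is proved in Section \ref{sec:rigid}. In place of correlation kernels we use the loop equations \cite{J}, from which we extract moment bounds in the manner of Bourgade, Mody and Pain \cite{BMP}. We then average an additive functional of bounded variance over many scales, an idea used in \cite{HS,GGLL}.

\subsection{Conditional measures and Gibbs measures}

Given $X\in\Omega$ and a bounded Borel set $B\subset\R_+$, put $k=\#(X\cap B)$ and consider the following probability measure on $B^k$:
\begin{equation}\label{eq:dlr}
\const\cdot\Delta(t)^\beta\prod_{i=1}^k\Bigl(t_i^{\alpha}\prod_{x\in X\setminus B}\Bigl|1-\frac{t_i}x\Bigr|^\beta\Bigr)\,dt_1\cdots dt_k.
\end{equation}

\begin{theorem}\label{thm:cond}
Under $\PP_{\beta,a}$, conditionally on $X\setminus B$, the number $k$ is given by \eqref{eq:count}, and the particles of $X\cap B$, listed in random order, have distribution \eqref{eq:dlr}.
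\end{theorem}

The measure \eqref{eq:dlr} is equivalent to the Lebesgue measure on $B^k$. Thus Theorem \ref{thm:rigid}(i) is optimal: the outside configuration determines the number of particles in $B$ and nothing more. Our next result is a converse.

\begin{definition}
A probability measure on $\Omega$ is a (canonical) \emph{Gibbs measure} if, for each bounded Borel set $B\subset\R_+$, the distribution of $X\cap B$ given both $X\setminus B$ and $\#(X\cap B)$ is \eqref{eq:dlr}.
\end{definition}

Rigidity is not a part of this definition, and no moment or energy bound is imposed. The condition $\sum1/x_i<\infty$ is exactly what gives \eqref{eq:dlr} a meaning, since otherwise the infinite product vanishes identically.

\begin{theorem}\label{thm:gibbs}
Let $\beta>0$ and $a>-1$. A probability measure on $\Omega$ is a Gibbs measure if and only if it is the law of $\xi X$, where $X$ has law $\PP_{\beta,a}$ and $\xi$ is a positive random variable independent of $X$. The law of $\xi$ is uniquely determined.
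\end{theorem}

\begin{corollary}\label{cor:gibbs}
Let $\beta>0$ and $a>-1$.
\begin{enumerate}[label=(\roman*)]
\item Every Gibbs measure is number rigid.
\item The tail $\sigma$-algebra $\bigcap_R\sigma\bigl(X\cap(R,\infty)\bigr)$ is trivial under $\PP_{\beta,a}$.
\item For $\PP_{\beta,a}$-almost every $X$, the ensembles \eqref{eq:dlr} with $B=(0,R]$ converge weakly to $\PP_{\beta,a}$ as $R\to\infty$ along the integers.
\end{enumerate}
\end{corollary}

\begin{remark*}
For $\beta=2$, the conditional measures were found by Bufetov \cite{B2}, statement (ii) is a case of the tail triviality of determinantal processes \cite{OO,Ly,BQS}, and (iii) is due to Molag and Stevens \cite{MS}. The bulk analogue of Theorem \ref{thm:cond} is in \cite{DHLM}. In the bulk, uniqueness of the Gibbs measure was recently proved by Assiotis \cite{As} among stationary processes of finite energy, and by Chabredier and Lebl\'e \cite{CL} under an a priori bound uniform over intervals; tail triviality is due to Assiotis and Suzuki \cite{AS}. Bourgade and Huang \cite{BH} characterize the bulk and soft edge processes by their loop equations when $\beta$ is rational. None of these results is used below.
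\end{remark*}

Theorem \ref{thm:gibbs} is proved in Section \ref{sec:gibbs} by passing to coordinates in which $\PP_{\beta,a}$ becomes a product measure. Let $\Gamma(s)$ denote the gamma distribution with density proportional to $t^{\theta s-1}e^{-\theta t}$; its mean is $s$ and its variance is $s/\theta$. Attach to the particles independent weights $w_i$ with distribution $\Gamma(1)$, independent of $X$, and expand the Taylor series at the origin of
\begin{equation}\label{eq:cf}
G(z)=\sum_i\frac{w_i}{x_i-z}=\cfrac1{A_1-\cfrac z{A_2-\cfrac z{A_3-\cdots}}}
\end{equation}
into a Stieltjes continued fraction. The coefficients $A_k$ are positive and determine $X$.

\begin{theorem}\label{thm:cf}
If $X$ has law $\PP_{\beta,a}$, then $A_1,A_2,\dots$ are independent, and $A_k$ has distribution $\Gamma(a+k)$.
\end{theorem}

\begin{remark*}
The change of variables behind Theorem \ref{thm:cf}, carried out in Section \ref{sec:cf}, is that of Dumitriu and Edelman \cite{DE}, with the expansion taken at zero instead of infinity. The law of $A_1$ corresponds to Dufresne's identity, cf.\ \cite{RR2}. Continued fractions with gamma coefficients occur in other settings in \cite{LS,CT}.
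\end{remark*}

\section{Rigidity and conditional measures}\label{sec:rigid}

In this section $C$ denotes constants depending only on $\beta$ and $a$, and $\|\cdot\|_p$ is the $L^p$-norm of a random variable.

\subsection{Integration by parts}

For $s,t\ge1$ consider the additive functionals
\[
Y_t=\sum_{x\in X}\frac t{x+t},\qquad Z_t=\sum_{x\in X}\frac{t^2}{(x+t)^2},\qquad
U_{s,t}=\sum_{x\in X}\frac{tx}{x+t}\cdot\frac s{(x+s)^2},
\]
and put
\[
D_t=\theta(Y_t^2-t)+\alpha Y_t+(1-\theta)Z_t.
\]
Note that $0\le Z_t\le Y_t$ and $0\le U_{s,t}\le Y_s$. To a configuration we associate the sequence $y=(1/x_i)_{i\ge1}$, completed by zeros if the configuration is finite.

\begin{proposition}\label{prop:loop}
We have $\PP_{\beta,a}(\Omega)=1$, and the sequences $y^{(n)}$ of the Laguerre ensembles converge in law in $\ell^1$ to the sequence $y$ of the Bessel process. Under $\PP_{\beta,a}$ we have $\|Y_t\|_p\le C_p\sqrt t$ for $t\ge1$ and $1\le p<\infty$, and for every polynomial $F$ and all $s,t\ge1$,
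\begin{equation}\label{eq:loop}
\E\bigl[F(Y_s)D_t\bigr]=\E\bigl[F'(Y_s)U_{s,t}\bigr].
\end{equation}
\end{proposition}

\begin{proof}
Let $\rho$ be the density \eqref{eq:laguerre} and let $\psi(x)=tx/(x+t)$. The integral of $\sum_i\partial_i\bigl(\psi(x_i)F(Y_s)\rho\bigr)$ is zero, there being no boundary terms because $\beta>0$ and $\alpha+1>0$. We have
\begin{gather*}
\sum_i\psi'(x_i)=Z_t,\qquad \sum_i\frac{\psi(x_i)}{x_i}=Y_t,\qquad \sum_i\psi(x_i)=t(n-Y_t),\\
\beta\sum_{i<j}\frac{\psi(x_i)-\psi(x_j)}{x_i-x_j}=\theta(Y_t^2-Z_t),\qquad \sum_i\psi(x_i)\,\partial_iY_s=-U_{s,t}.
\end{gather*}
Hence, for the ensemble $X^{(n)}$,
\begin{equation}\label{eq:loop-n}
\E\Bigl[F(Y_s)\Bigl(D_t+\frac{\theta t}nY_t\Bigr)\Bigr]=\E\bigl[F'(Y_s)U_{s,t}\bigr].
\end{equation}
Take $s=t$ and $F(u)=u^p$ with an integer $p\ge0$, and discard the positive term containing $1/n$. We get
\[
\theta\,\E Y_t^{p+2}\le(\theta t+p)\,\E Y_t^p+C\,\E Y_t^{p+1}.
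\]
By H\"older's inequality the finite number $M=\|Y_t\|_{p+2}$ satisfies $\theta M^2\le\theta t+p+CM$. Thus $\|Y_t\|_p\le C_p\sqrt t$ for all $p\ge1$, uniformly in $n$.

Let $K\ge1$ be an integer. If $x_K\le K$, then $Y_K\ge K/2$. Otherwise $\sum_{i\ge K}y_i^{(n)}\le2Y_K/K$. By Markov's inequality,
\[
\sup_n\PP\Bigl(\sum_{i\ge K}y^{(n)}_i>\eps\Bigr)\le\frac{C(1+\eps^{-1})}{\sqrt K}.
\]
Together with the convergence of finite-dimensional distributions, this gives tightness and convergence in law in $\ell^1$. In particular $\PP_{\beta,a}(\Omega)=1$.

Each of $Y_t,Z_t,U_{s,t}$ has the form $\sum_i f(y_i)$ with $f$ Lipschitz on $[0,\infty)$ and $f(0)=0$, so it is continuous in $y\in\ell^1$. The uniform moment bounds therefore pass to the limit, and they allow us to let $n\to\infty$ in \eqref{eq:loop-n}.
\end{proof}

By Skorokhod's theorem, we may and shall realize $X^{(n)}$ and the Bessel process $X$ on one probability space in such a way that
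\begin{equation}\label{eq:coupling}
\|y^{(n)}-y\|_{\ell^1}\to0\quad\text{almost surely.}
\end{equation}

\subsection{Covariance of additive functionals}

\begin{proposition}\label{prop:cov}
Let $V_t=Y_t-\sqrt t+\kappa$. Under $\PP_{\beta,a}$,
\[
|\E V_sV_t|\le C(s/t)^{1/4},\qquad 2\le s\le t.
\]
\end{proposition}

\begin{proof}
Let $t\ge1$ and $Q=Y_t^2-t$. Formula \eqref{eq:loop} with $s=t$ and $F(u)=(u^2-t)^3$ gives
\[
\theta\,\E Q^4\le C\,\E\bigl[|Q|^3Y_t\bigr]+6\,\E\bigl[Q^2Y_t^2\bigr].
\]
By H\"older's inequality, $\|Q\|_4\le C\|Y_t\|_4\le C\sqrt t$. Since $|Y_t-\sqrt t|\le|Q|/\sqrt t$, we obtain
\begin{equation}\label{eq:Y}
\|Y_t-\sqrt t\|_4\le C,\qquad t\ge1.
\end{equation}

Now let $t\ge2$ and $h=t^{3/4}/2$, so that $t-h\ge t/2\ge1$. The function $\varphi(u)=Y_u/u=\sum_x(x+u)^{-1}$ is convex, and $Z_t=-t^2\varphi'(t)$. Therefore
\[
t^2\,\frac{\varphi(t)-\varphi(t+h)}h\le Z_t\le t^2\,\frac{\varphi(t-h)-\varphi(t)}h.
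\]
By \eqref{eq:Y}, replacing $\varphi(u)$ with $u^{-1/2}$ changes each of the two bounds by at most $Ct/h$ in $L^2$. After this replacement both bounds equal $\sqrt t/2+O(h/\sqrt t)$. Hence
\begin{equation}\label{eq:Z}
\|Z_t-\sqrt t/2\|_2\le Ct^{1/4}.
\end{equation}

We have $Y_t^2-t=2\sqrt t\,(Y_t-\sqrt t)+(Y_t-\sqrt t)^2$ and $2\theta\kappa=\alpha+(1-\theta)/2$. Thus \eqref{eq:Y} and \eqref{eq:Z} yield
\[
\|D_t-2\theta\sqrt t\,V_t\|_2\le Ct^{1/4}.
\]
On the other hand, \eqref{eq:loop} with $F(u)=u-\sqrt s+\kappa$ gives
\[
0\le\E V_sD_t=\E U_{s,t}\le\E Y_s\le C\sqrt s.
\]
As $\|V_s\|_2\le C$, it follows that $\sqrt t\,|\E V_sV_t|\le C(\sqrt s+t^{1/4})$, which implies the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(i)]
Since $tL_X'(t)=Y_t$, we have
\[
L_X(T)-L_X(2)=2\sqrt T-2\sqrt2-\kappa\log\frac T2+I(T),\qquad I(T)=\int_2^TV_t\,\frac{dt}t.
\]
Proposition \ref{prop:cov} gives $\E I(T)^2\le C\log T$. Put $T_k=e^{k^2}$ and let $I_k$ be the supremum of $|I|$ over $[T_k,T_{k+1}]$. Then
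\[
\|I_k\|_2\le\|I(T_k)\|_2+\int_{T_k}^{T_{k+1}}\|V_t\|_2\,\frac{dt}t\le Ck.
\]
Hence $\sum_k\E(I_k/k^2)^2<\infty$, and $I(T)=o(\log T)$ almost surely. In other words, $\ind X=\kappa$ almost surely. Formula \eqref{eq:count} follows from $\ind(X\setminus B)=\ind X+\#(X\cap B)$.
\end{proof}

\subsection{Spiked Bessel processes}

\begin{proof}[Proof of Theorem \ref{thm:rigid}(ii)]
The inverse of $\Sigma_n^{1/2}W_n\Sigma_n^{1/2}$ has the same spectrum as $W_n^{-1/2}\Sigma_n^{-1}W_n^{-1/2}$. In an eigenbasis of $W_n$ the latter matrix is
\[
H_n=\Lambda_n+n\,\Lambda_n^{1/2}O_nK_nO_n^*\Lambda_n^{1/2}.
\]
Here $\Lambda_n=\diag(y^{(n)})$, the columns of the $n\times r$ matrix $O_n$ are the first $r$ standard basis vectors written in the eigenbasis, and
\[
K_n=\diag\bigl((\sigma_{j,n}^{-1}-1)/n\bigr)_{j\le r}\longrightarrow K=\diag(1/c_j)_{j\le r}.
\]

Let $g$ be an $\infty\times r$ matrix with independent entries, independent of the configurations in \eqref{eq:coupling}. In the Wishart case the entries are standard real, complex or quaternion Gaussians with $\E|g_{ij}|^2=1$. In the tridiagonal case they are square roots of $\Gamma(1)$ variables. Denote by $g_i$ the rows of $g$ and by $g^{(n)}$ the matrix of the first $n$ rows. With a suitable choice of the phases of the eigenvectors, $O_n$ is independent of $X^{(n)}$ and has the law of $g^{(n)}(g^{(n)*}g^{(n)})^{-1/2}$. This follows from invariance in the Wishart case and is proved in \cite{DE} in the tridiagonal case. We take $O_n$ equal to this matrix and extend all matrices by zero to $\ell^2$.

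Put $\Lambda=\diag(y)$. We have $g^{(n)*}g^{(n)}/n\to1$ almost surely and, averaging over $g$ only,
\[
\E_g\|\Lambda^{1/2}g\|^2_{HS}=r\|y\|_{\ell^1},\qquad
\E_g\|(\Lambda_n^{1/2}-\Lambda^{1/2})g\|_{HS}^2\le r\|y^{(n)}-y\|_{\ell^1}.
\]
Therefore $H_n$ converges in norm, in probability, to the positive trace class operator
\[
H=\Lambda+\Lambda^{1/2}gKg^*\Lambda^{1/2}.
\]
So the spiked process can be realized as the configuration $\widetilde X$ of reciprocal eigenvalues of $H$. Factoring $\det(1+T\Lambda)$ out of $\det(1+TH)$, we find
\[
L_{\widetilde X}(T)=L_X(T)+\log\det\bigl(1+K^{1/2}M_TK^{1/2}\bigr),\qquad M_T=\sum_i\frac T{x_i+T}\,g_i^*g_i.
\]
In the quaternion case, $\det$ denotes the product of the eigenvalues, that is, the square root of the determinant of the complex realization.

By the strong law of large numbers, almost surely for each $\eps>0$ there is a finite $N_\eps$ such that $\|\sum_{i\le m}(g_i^*g_i-1)\|\le\eps m+N_\eps$ for all $m$. The coefficients $T/(x_i+T)$ decrease in $i$, do not exceed $1$, and sum to $Y_T$. Summation by parts gives $\|M_T-Y_T\cdot1\|\le\eps Y_T+N_\eps$. Moreover, $Y_t$ increases in $t$, so that
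\[
L_X(T)-L_X(T/2)\le Y_T\log2\le L_X(2T)-L_X(T).
\]
By part (i), $Y_T/\sqrt T$ is bounded away from $0$ and $\infty$ for large $T$. Consequently
\[
L_{\widetilde X}(T)=L_X(T)+\frac r2\log T+O(1),
\]
and $\ind\widetilde X=\kappa-r/2$ almost surely.
\end{proof}

\subsection{Conditional measures}

\begin{proof}[Proof of Theorem \ref{thm:cond}]
Fix $m$. For a configuration $X$ with more than $m$ particles put
\[
\rho_X(t)=\Delta(t)^\beta\prod_{i=1}^m\Bigl(t_i^\alpha\prod_{j>m}(1-t_i/x_j)_+^\beta\Bigr),\qquad 0<t_1<\dots<t_m.
\]
For $n>m$, the conditional density of the first $m$ particles of $X^{(n)}$ given the others is proportional to $e^{-\theta\sum t_i/n}\rho_{X^{(n)}}(t)$. Under \eqref{eq:coupling} these functions converge pointwise to $\rho_X$. They are dominated by $\Delta(t)^\beta\prod t_i^\alpha$ restricted to the bounded set $\{t_m\le\sup_nx^{(n)}_{m+1}\}$. Since $\int\rho_X>0$, the normalized densities converge in $L^1$ almost surely. Testing against bounded continuous functions of finitely many particles, we conclude that under $\PP_{\beta,a}$ the conditional density of $(x_1,\dots,x_m)$ given $(x_j)_{j>m}$ is proportional to $\rho_X$.

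Let $B\subset(0,R]$. The event $\{x_{m+1}>R\}$ is determined by $(x_j)_{j>m}$, and also by the pair $(X\setminus B,\#(X\cap B))$. On this event the pair determines $(x_j)_{j>m}$. Conditioning $\rho_X$ further on the number of the $t_i$ in $B$ and on the positions of those outside $B$, we obtain \eqref{eq:dlr} on this event. As $m\to\infty$ these events exhaust $\Omega$, so $\PP_{\beta,a}$ is a Gibbs measure. By Theorem \ref{thm:rigid}, the conditioning on $\#(X\cap B)$ is redundant.
\end{proof}

\section{Continued fractions}\label{sec:cf}

\subsection{Preliminary propositions}

Consider $n\le\infty$ points $0<x_1<x_2<\cdots$ and weights $w_i>0$ with $\sum w_i/x_i<\infty$. The Taylor coefficients of the function $G$ in \eqref{eq:cf},
\[
\mu_k=\sum_iw_ix_i^{-k-1}=\sum_iq_iy_i^k,\qquad q_i=w_i/x_i,\quad y_i=1/x_i,
\]
are the moments of the compactly supported measure $\sum_iq_i\delta_{y_i}$.

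We use the following classical facts, due to Stieltjes \cite{St}; see also \cite{W}. There are unique positive numbers $A_k$ for which \eqref{eq:cf} holds as an identity of formal power series. For $n=\infty$ the fraction is infinite. For $n<\infty$ it terminates with $A_{2n}$, and $(x,w)\mapsto(A_1,\dots,A_{2n})$ is a bijection onto $\R_+^{2n}$. If we set $p_k=(A_1\cdots A_k)^{-2}A_{k+1}^{-1}$, then
\begin{equation}\label{eq:moments}
\mu_k=p_k+P_k(A_1^{-1},\dots,A_k^{-1}),\qquad0\le k<2n,
\end{equation}
with polynomials $P_k$ that do not depend on $n$, and for finite $m\le n$,
\begin{equation}\label{eq:hankel}
\det(\mu_{i+j})_{i,j=0}^{m-1}=p_0p_2\cdots p_{2m-2},\qquad
\det(\mu_{i+j+1})_{i,j=0}^{m-1}=p_1p_3\cdots p_{2m-1}.
\end{equation}
By \eqref{eq:hankel}, each $A_k$ is a continuous function of finitely many moments. By \eqref{eq:moments}, the sequence $(A_k)$ determines the moments, and hence determines $(x,w)$ in a Borel way.

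\begin{proposition}\label{prop:jac}
For $n<\infty$ the map $(x,w)\mapsto A$ is a diffeomorphism, and
\begin{gather}
\Delta(x)^\beta\prod_{i=1}^nx_i^\alpha w_i^{\theta-1}\,dx_i\,dw_i=\prod_{k=1}^{2n}A_k^{\theta(a+k)-1}\,dA_k,\label{eq:jac}\\
\sum_{i=1}^nw_i=\sum_{l=1}^nA_{2l},\qquad \sum_{i=1}^nx_i=\sum_{1\le j\le l\le n}A_{2j-1}A_{2l}.\label{eq:sums}
\end{gather}
\end{proposition}

\begin{proof}
Let $h_0,h_1$ be the two determinants in \eqref{eq:hankel} for $m=n$. We have $h_0=\Delta(y)^2\prod q_i$ and $h_1=h_0\prod y_i$. On the other hand, \eqref{eq:hankel} gives $h_0=\prod A_k^{k-2n}$ and $h_0/h_1=\prod A_k$. Hence
\begin{equation}\label{eq:products}
\prod_ix_i=\prod_kA_k,\qquad\Delta(x)^2\prod_iw_i=h_0\prod_ix_i^{2n-1}=\prod_kA_k^{k-1}.
\end{equation}

We compute $d\mu=d\mu_0\cdots d\mu_{2n-1}$ in two ways. The confluent Vandermonde determinant gives
\[
d\mu=\Delta(y)^4\prod_iq_i\,dq_i\,dy_i=h_0h_1\prod_i\frac{dq_i\,dy_i}{q_iy_i}=h_0h_1\prod_i\frac{dx_i\,dw_i}{x_iw_i}.
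\]
The system \eqref{eq:moments} is triangular, with $A_{k+1}\,\partial\mu_k/\partial A_{k+1}=-p_k$, so
\[
d\mu=\prod_{k=0}^{2n-1}p_k\frac{dA_{k+1}}{A_{k+1}}=h_0h_1\prod_k\frac{dA_k}{A_k}.
\]
Thus our smooth bijection has a nonvanishing Jacobian, and
\[
\prod_i\frac{dx_i\,dw_i}{x_iw_i}=\prod_k\frac{dA_k}{A_k}.
\]
Multiplying by the identities \eqref{eq:products}, raised to the powers $\theta(a+1)$ and $\theta$ respectively, we get \eqref{eq:jac}.

Let $\mathsf A=\diag(A_1,\dots,A_{2n})$, and let $\mathsf J$ be the matrix with ones next to the diagonal and zeros elsewhere. Then $G(z)=\bigl((\mathsf A-\sqrt z\,\mathsf J)^{-1}\bigr)_{11}=Q_2(z)/Q_1(z)$, where $Q_1=\det(\mathsf A-\sqrt z\,\mathsf J)$ and $Q_2$ is the minor of the $(1,1)$ entry. The polynomial $Q_j$ is the sum of all monomials obtained from $A_jA_{j+1}\cdots A_{2n}$ by replacing some disjoint pairs of adjacent factors with $-z$. The leading term of $Q_1$ is $(-z)^n$ and $G$ has $n$ poles, so
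\[
Q_1=\prod_i(x_i-z),\qquad Q_2=\sum_iw_i\prod_{j\ne i}(x_j-z).
\]
Comparison of the coefficients of $(-z)^{n-1}$ gives \eqref{eq:sums}.
\end{proof}

Call a vector $v\in\R^m$ \emph{balanced} if $\sum_{k\text{ odd}}v_k=0$. We extend $v$ by zeros when adding it to a longer vector. The main point of the proof of Theorem \ref{thm:gibbs} is that a balanced shift of the coefficients moves the particles by a bounded total distance, however many particles there are.

\begin{proposition}\label{prop:move}
Let $v\in\R^m$ be balanced, and let $\mathcal K\subset\R_+^m$ be a compact set with $\mathcal K+v\subset\R_+^m$. There is a constant $C_0=C_0(\mathcal K,v)>0$ such that
\[
\sum_{i=1}^n|x_i(A+v)-x_i(A)|\le C_0
\]
for all finite $n\ge m/2$ and all $A\in\R_+^{2n}$ with $(A_1,\dots,A_m)\in\mathcal K$.
\end{proposition}

\begin{proof}
Define functions $u_k(x)$ by
\[
u_0=0,\qquad u_1=1,\qquad u_{k+1}=A_kx^{-1/2}u_k-u_{k-1}.
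\]
The vector $u=(u_k(x_i))_{k=1}^{2n}$ spans the kernel of the symmetric matrix $\mathsf A-\sqrt{x_i}\,\mathsf J$. Differentiate the equation $(\mathsf A-\sqrt{x_i}\,\mathsf J)u=0$ in $A_k$ and take the scalar product with $u$. This gives $u_k(x_i)^2=\langle\mathsf Ju,u\rangle\,\partial\sqrt{x_i}/\partial A_k$, whence $\partial x_i/\partial A_k=u_k(x_i)^2\,\partial x_i/\partial A_1$. Adding a constant to $A_1$ adds the same constant to
\[
1/G(z)=(x_i-z)/w_i+O\bigl((z-x_i)^2\bigr),
\]
so $\partial x_i/\partial A_1=w_i$. Therefore
\[
\frac{\partial x_i}{\partial A_k}=w_i\,u_k(x_i)^2.
\]

By the recurrence, $u_k(x)^2$ is a polynomial in $1/x$ of degree $k-1$. Its constant term is $1$ for odd $k$ and $0$ for even $k$. Since $v$ is balanced,
\[
\sum_{k=1}^mv_ku_k(x)^2=\sum_{l=1}^{m-1}b_l\,x^{-l},
\]
where the $b_l$ are polynomials in $A_1,\dots,A_m$. Evaluating all quantities at $A+\tau v$, $0\le\tau\le1$, we obtain
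\[
\sum_{i=1}^n\Bigl|\frac d{d\tau}x_i(A+\tau v)\Bigr|\le\sum_{l=1}^{m-1}|b_l|\sum_{i=1}^nw_ix_i^{-l}=\sum_{l=1}^{m-1}|b_l|\,\mu_{l-1}.
\]
By \eqref{eq:moments}, the right-hand side is a continuous function of the first $m$ coefficients that does not depend on $n$. It is bounded on the compact set $\mathcal K+[0,1]v\subset\R_+^m$.
\end{proof}

\subsection{The coefficients of the Bessel process}

\begin{proof}[Proof of Theorem \ref{thm:cf}]
In the coupling \eqref{eq:coupling}, use the same weights $w_i$ for $X$ and for all $X^{(n)}$. Since $\E w_i=1$, we have $\sum w_i/x_i<\infty$ almost surely, and
\[
\E_w|\mu_k^{(n)}-\mu_k|\le\sum_i\bigl|(y_i^{(n)})^{k+1}-y_i^{k+1}\bigr|\to0.
\]
So each coefficient of $X^{(n)}$ converges in probability to the corresponding coefficient of $X$.

By Proposition \ref{prop:jac}, the coefficients of $X^{(n)}$ have density proportional to
\[
\prod_{k=1}^{2n}A_k^{\theta(a+k)-1}\exp\Bigl(-\theta\sum_{l\le n}A_{2l}-\frac\theta n\sum_{j\le l\le n}A_{2j-1}A_{2l}\Bigr).
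\]
Given the coefficients with odd indices, $A_{2l}$ is a gamma variable with shape $\theta(a+2l)$ and rate at least $\theta$. Hence $\E A_{2l}\le a+2l$. Fix $m$. By \eqref{eq:sums} and the law of large numbers,
\[
\zeta_n:=\frac1n\sum_{m<l\le n}A_{2l}=\frac1n\sum_{i\le n}w_i-\frac1n\sum_{l\le m}A_{2l}\longrightarrow1
\]
in probability. The conditional density of $(A_1,\dots,A_{2m})$ given the remaining coefficients is proportional to
\[
\prod_{k=1}^{2m}A_k^{\theta(a+k)-1}\exp\Bigl(-\theta\sum_{l\le m}(\zeta_nA_{2l-1}+A_{2l})-\frac\theta n\sum_{j\le l\le m}A_{2j-1}A_{2l}\Bigr).
\]
By dominated convergence, as $n\to\infty$ and $\zeta_n\to1$, this distribution converges in total variation to $\bigotimes_{k\le2m}\Gamma(a+k)$.
\end{proof}

\section{Gibbs measures}\label{sec:gibbs}

\subsection{Choice of a cut}

For $X\in\Omega$ put $\eta_R(X)=\sum_{x\in X}|x-R|^{-1}\in(0,\infty]$. The following lemma takes the place of all a priori estimates.

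\begin{lemma}\label{lem:cut}
For any probability measure on $\Omega$ there is a deterministic sequence $R_j\to\infty$ such that $\eta_{R_j}(X)\to0$ almost surely.
\end{lemma}

\begin{proof}
For $x>0$ and $T>1$ we have, with an absolute constant,
\[
\int_1^T\min\Bigl(1,\frac1{|x-R|}\Bigr)\frac{dR}R\le\const\cdot\frac{1+\log^+\min(x,T)}x.
\]
Indeed, the range $R\le x/2$ contributes at most $2x^{-1}\log^+\min(x,T)$, and the range $R\ge2x$ at most $x^{-1}$. The remaining range is empty unless $x<2T$, and contributes at most $4x^{-1}(1+\log^+x)$.

Sum over $x\in X$. Since $\sum1/x<\infty$, dominated convergence gives
\[
\frac1{\log T}\int_1^T\min\bigl(1,\eta_R(X)\bigr)\frac{dR}R\xrightarrow[T\to\infty]{}0\qquad\text{for every }X\in\Omega.
\]
The left-hand side is at most $1$, so its expectation also tends to zero. Consequently $\liminf_{R\to\infty}\E\min(1,\eta_R)=0$. It remains to choose $R_j\to\infty$ with $\sum_j\E\min(1,\eta_{R_j})<\infty$.
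\end{proof}

\subsection{Invariance under balanced shifts}

Let $X$ be distributed according to a Gibbs measure. Attach to it independent $\Gamma(1)$ weights, and let $A_1,A_2,\dots$ be the coefficients in \eqref{eq:cf}. Fix $m$ and put
\[
\pi(A)=\prod_{k=1}^mA_k^{\theta(a+k)-1}e^{-\theta A_k}.
\]
Let $\lambda$ be the law of $(A_1,\dots,A_m)$ divided by $\pi$. It is a Radon measure on $\R_+^m$. A function of $m$ variables applied to a longer vector is understood to act on its first $m$ coordinates.

\begin{proposition}\label{prop:shift}
Let $v\in\R^m$ be balanced, and let $f\ge0$ be a continuous function whose support $\mathcal K$ is compact, with $\mathcal K$ and $\mathcal K+v$ contained in $\R_+^m$. Then
\[
\int f(A-v)\,d\lambda(A)=\int f(A)\,d\lambda(A).
\]
\end{proposition}

\begin{proof}
For $R>0$ let $n=\#(X\cap(0,R])$, and let $A^R\in\R_+^{2n}$ be the coefficients of the truncated system $(x_i,w_i)_{i\le n}$. Condition on $n$ and on $X\cap(R,\infty)$. By the Gibbs property and Proposition \ref{prop:jac}, the conditional density of $A^R$ is proportional to $\Phi\Psi$, where
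\begin{gather*}
\Phi(A)=\prod_{k=1}^{2n}A_k^{\theta(a+k)-1}\prod_{l=1}^ne^{-\theta A_{2l}},\qquad
\Psi(A)=\prod_{i=1}^n\omega\bigl(x_i(A)\bigr),\\
\omega(t)=\mathbf 1_{\{t\le R\}}\prod_{x\in X,\ x>R}(1-t/x)^\beta.
\end{gather*}
Suppose that $2n\ge m$. Since $v$ is balanced, $\Phi/\pi$ takes the same value at $A$ and at $A+v$. The substitution $A\mapsto A+v$ therefore gives
\[
\int\frac{f(A-v)}{\pi(A)}\,\Phi(A)\Psi(A)\,dA=\int\frac{f(A)}{\pi(A)}\,\Phi(A)\Psi(A+v)\,dA.
\]
Restrict the second integral to $\{\Psi>0\}$, normalize, and average over the conditioning. We obtain
\begin{equation}\label{eq:shift}
\E\Bigl[\frac{f(A^R-v)}{\pi(A^R)};\ 2n\ge m\Bigr]\ge
\E\Bigl[\frac{f(A^R)}{\pi(A^R)}\cdot\frac{\Psi(A^R+v)}{\Psi(A^R)};\ 2n\ge m\Bigr].
\end{equation}

Let $C_0$ be the constant of Proposition \ref{prop:move}. Assume that $f(A^R)\ne0$ and $\eta_R(X)<1/C_0$. Then every particle of $X$ is at distance greater than $C_0$ from $R$, so all the points $x_i(A^R+v)$ still lie in $(0,R)$. On this interval
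\[
|(\log\omega)'(t)|=\beta\sum_{x\in X,\ x>R}\frac1{x-t}\le\beta\eta_R(X).
\]
Applying Proposition \ref{prop:move} once more, we get
\[
\frac{\Psi(A^R+v)}{\Psi(A^R)}\ge\exp\bigl(-\beta C_0\eta_R(X)\bigr).
\]

Now let $R\to\infty$ along the sequence of Lemma \ref{lem:cut}. Almost surely $n\to\infty$ and the moments of the truncated system converge to those of the full one, so $A_k^R\to A_k$ for each $k$. Bounded convergence on the left of \eqref{eq:shift} and Fatou's lemma on the right give $\int f(A-v)\,d\lambda\ge\int f\,d\lambda$. The opposite inequality follows on replacing the pair $f,v$ with $f(\,\cdot-v),-v$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:gibbs} and Corollary \ref{cor:gibbs}}

\begin{proof}[Proof of Theorem \ref{thm:gibbs}]
We have seen that $\PP_{\beta,a}$ is a Gibbs measure. The family \eqref{eq:dlr} is covariant under dilations, and the Gibbs property is preserved by mixtures. This proves the ``if'' part.

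Conversely, take a Gibbs measure and keep the notation of the previous subsection. Put $S_m(A)=\sum_{k\le m,\ k\text{ odd}}A_k$. By Proposition \ref{prop:shift}, the distributional derivatives of $\lambda$ in all directions parallel to the slices $\{A\in\R_+^m:S_m(A)=s\}$ vanish. These slices are convex, so $\lambda$ is an integral over $s$ of the Lebesgue measures on them. Let $\gamma=(\gamma_k)_{k\ge1}$ be a sequence of independent variables with distributions $\Gamma(a+k)$. It follows that the conditional law of $(A_1,\dots,A_m)$ given $S_m(A)=s$ is the conditional law of $(\gamma_1,\dots,\gamma_m)$ given $S_m(\gamma)=s$.

Set
\[
\xi_m=\frac{S_m(A)}{\E S_m(\gamma)},\qquad
\widetilde A^{\,m}=(A_1/\xi_m,\ A_2,\ A_3/\xi_m,\ A_4,\dots)\in\R_+^m,
\]
and define $\widetilde\gamma^{\,m}$ from $\gamma$ in the same way. For independent gamma variables with a common rate, the vector of their ratios to their sum is independent of the sum. Hence $\widetilde A^{\,m}$ is independent of $\xi_m$ and has the law of $\widetilde\gamma^{\,m}$.

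The variance of $S_m(\gamma)/\E S_m(\gamma)$ equals $1/(\theta\,\E S_m(\gamma))$ and tends to zero. So $\widetilde A^{\,m}$ converges to $\gamma$ in finite-dimensional distributions as $m\to\infty$. Since $\xi_m=A_1/\widetilde A_1^{\,m}$, the laws of $\xi_m$ are tight in $(0,\infty)$. Passing to a subsequence, we conclude that
\[
(A_1,A_2,A_3,A_4,\dots)\quad\text{has the law of}\quad(\xi\gamma_1,\gamma_2,\xi\gamma_3,\gamma_4,\dots),
\]
where $\xi$ is a positive random variable independent of $\gamma$.

A dilation of the particles by $\xi$, with the weights unchanged, replaces $G(z)$ by $\xi^{-1}G(z/\xi)$. In \eqref{eq:cf} this multiplies the coefficients with odd indices by $\xi$ and preserves the others. By Theorem \ref{thm:cf}, the sequence $(A_k)$ therefore has the same law as the sequence of coefficients of $\xi X'$, where $X'$ has law $\PP_{\beta,a}$ and is independent of $\xi$. As the coefficients determine the configuration, $X$ has the law of $\xi X'$.

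Finally, Theorem \ref{thm:rigid} gives $L_{\xi X'}(T)=L_{X'}(T/\xi)\sim2\sqrt{T/\xi}$. Thus, for $X=\xi X'$,
\begin{equation}\label{eq:xi}
\xi=\lim_{T\to\infty}\frac{4T}{L_X(T)^2}\quad\text{almost surely,}
\end{equation}
and the law of $\xi$ is determined by that of $X$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:gibbs}]
(i) The limit \eqref{eq:xi} does not change when finitely many particles are deleted. So $\xi$ is a function of $X\setminus B$, and so is
\[
\#(X\cap B)=\ind\bigl(\xi^{-1}(X\setminus B)\bigr)-\kappa.
\]

(ii) Let $E$ be a tail event with $\PP_{\beta,a}(E)>0$. It is determined by $X\setminus B$ for every bounded $B$, so $\PP_{\beta,a}(\,\cdot\mid E)$ is a Gibbs measure. Under this measure the limit \eqref{eq:xi} equals $1$ almost surely. By Theorem \ref{thm:gibbs}, the measure coincides with $\PP_{\beta,a}$, whence $\PP_{\beta,a}(E)=1$.

(iii) Let $f$ be a bounded function of the restriction of $X$ to a bounded interval. By Theorem \ref{thm:cond}, for large $R$ the integral of $f$ against \eqref{eq:dlr} with $B=(0,R]$ equals $\E[f\mid X\cap(R,\infty)]$. By (ii), this reverse martingale converges almost surely to $\E f$. Apply this to a countable convergence determining family of such functions.
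\end{proof}

\end{document}
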